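# Exact detection boundaries for volatility jumps in noisy high-frequency data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a jump of the latent volatility must be to be detected from noisy high-frequency prices. The volatility may be rough, a semimartingale, or have long memory, and we allow for leverage and price jumps. For a jump at a price-jump time, we find the asymptotic power envelope. For a jump at an unknown time, we find the exact detection boundary, including its constant. One filtering method attains both bounds without knowledge of the Hurst index, the volatility of volatility, the leverage or the noise level.

*Keywords:* detection boundary, high-frequency data, microstructure noise, rough volatility, volatility jumps

## 1 Introduction

Whether volatility jumps, and whether it does so together with the price, matters for option pricing, risk management and the study of news; see Bandi and Renò (2016). The question is hard because volatility is latent. A jump has to be separated both from estimation error and from the continuous movement of the volatility, which may be very irregular (Gatheral et al., 2018).

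Jacod and Todorov (2010) test for common jumps by comparing spot volatility estimates before and after large price jumps. Bibinger and Winkelmann (2018) carry this over to noisy prices. Their test undersmooths relative to a given smoothness index, so it misses the optimal rate by a power of the sample size. They leave open the detection of volatility jumps at unknown times. For that global problem, Bibinger et al. (2017) found the minimax rate over Hölder classes without noise, and Bibinger and Madensoy (2019) gave a consistent test under noise. Keshavarz et al. (2018) and Bibinger and Sonntag (2023) treat jumps in directly observed Gaussian and fractional processes. To our knowledge, it has remained open how powerful a test can be in a stochastic volatility model, and whether this power is attainable when the roughness is unknown.

We answer both questions. Let $H\in(0,1)$ be the Hurst index of the volatility, $p=2H+1$, $\eta$ the noise variance and $n$ the sample size. Let $\bar\gamma_t$ be the part of the volatility of $\sigma_t^2$ that is not driven by the Brownian motion of the price. Define

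$$
s_n(t)^2=p\sin\Big(\frac\pi p\Big)\,\bar\gamma_{t-}^{\,2/p}\Big(8\sigma_{t-}^3\sqrt{\eta/n}\Big)^{2H/p},\qquad d_n(t)=s_n(t)\sqrt{\frac{\log n}{p}}. \tag{1}
$$

1. At a price-jump time $\tau$, our statistic behaves like $\Delta\sigma^2_\tau/s_n(\tau)$ plus a standard normal variable. No test has better asymptotic power (Theorems 1 and 2).
2. At an unknown time $\tau$, a jump larger than $(1+\varepsilon)d_n(\tau)$ is detected with probability tending to one. For jumps smaller than $(1-\varepsilon)d_n(\tau)$, no test has power exceeding its size asymptotically (Theorem 3).

The tests are valid in a nonparametric model. The lower bounds hold in each log-normal model with Gaussian noise, even when all its parameters are known. Adaptation therefore costs nothing, not even a constant factor.

Our method starts from the spectral statistics of Reiß (2011) and Bibinger and Reiß (2014). It learns a minimum-variance filter from earlier data, in the manner of Capon (1969). The filter includes returns, which carry information on volatility movements under leverage, as observed by Nelson and Foster (1994). The global test uses scale-dependent critical values as in Dümbgen and Spokoiny (2001). The main difficulty is the lower bound, since the likelihood of the data is intractable. We replace it by an explicit change of measure on the latent variables, obtained by splitting the jump optimally between the hidden Brownian motion and the observations.

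Section 2 sets up the model and the tests. Section 3 contains the assumptions and the results, and Section 4 concludes. The proofs are in Section 5.

## 2 Model, testing problems and statistical approach

Let $W,W'$ be independent standard Brownian motions with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. The log-price and the observations are

$$
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,\qquad Y_i=X_{i/n}+\epsilon_i,\quad i=0,\dots,n,
$$

with a jump process $J$ and noise $(\epsilon_i)$. The volatility is given by

$$
\sigma_t^2=F(v_t),\qquad v=U+V+D,\qquad V_t=\int_0^tK(t-s)\,(\theta_s\,dW_s+\gamma_s\,dW'_s),
$$

where $K(t)=t^{H-1/2}\mathbb 1_{\{t>0\}}/\Gamma(H+\frac12)$. The process $U$ is smoother than $V$, and $D$ is a step process. For $H=1/2$, $V$ is an Itô integral. In (1), $\bar\gamma_t=F'(v_t)\gamma_t$.

### 2.1 Testing for volatility jumps

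The *local* hypothesis $\mathbb H(a)$ states that $\Delta\sigma_t^2=0$ whenever $|\Delta X_t|>a$, for a fixed $a>0$. The *global* hypothesis states that $\sigma$ is continuous on $[0,1]$.

To motivate (1), think of efficient local estimates as $\sigma^2$ plus white noise of intensity $\nu^2=8\sigma^3\sqrt{\eta/n}$ (Gloter and Jacod, 2001; Reiß, 2011). Estimate a jump at time zero by integrating them against a function $g$ with $\int g=0$ and $\int_0^\infty g=1$. The noise contributes the variance $\nu^2\|g\|^2$, where $\|\cdot\|$ is the $L^2(\mathbb R)$-norm. The process $V$ contributes a stochastic integral of

$$K^*g(s)=\int g(u)K(u-s)\,du .$$

Its $dW$-part can be removed by subtracting weighted returns. The remaining variance is $\bar\gamma^2\|K^*g\|^2+\nu^2\|g\|^2$, and its infimum over $g$ is $s_n^2$.

### 2.2 Spectral statistics and a self-calibrating filter

Fix $\kappa\in(0,1/100]$. Put $L=\lceil\log n\rceil$, $N=\lceil n^{1/2+\kappa}\rceil$ and $h=N/n$. On the bin $(kh,(k+1)h]$, define for $1\le j<N$

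$$
S_{jk}=\sqrt{\frac2h}\sum_{i=1}^{N-1}\sin\Big(\frac{j\pi i}{N}\Big)(Y_{kN+i}-Y_{kN+i-1}),\qquad x_j=2\sqrt n\,\sin\Big(\frac{j\pi}{2N}\Big).
$$

For $q>0$, let $\zeta_k=\sum_jw_jS_{jk}^2$, with weights $w_j\propto(q+x_j^2)^{-2}$ that sum to one. No bias correction is needed, since only differences will be used. Let $\bar Y_k$ be the mean of the $\lceil\sqrt n\rceil$ observations starting at index $kN$, and set $r_k=\bar Y_{k+1}-\bar Y_k$. To limit the effect of price jumps, put $\zeta_k^*=\zeta_k\wedge n^\kappa$, and let $r_k^*$ be $r_k$ clipped at $\pm n^\kappa\sqrt h$.

A *design* is a pair $(m,q)$ with

$$m\in\{2^ih:i\in\mathbb N\}\cap[n^{-1/2+6\kappa},n^{-1/6}],\qquad q\in\{1/L,2/L,\dots,L\}.$$

There are $O(L^3)$ designs. For $t\in h\mathbb Z$, consider the cells $C_i=(t+im,t+(i+1)m]$, $-L\le i<L$. Let $A_i$ be the mean of the $\zeta_k^*$, and $R_i$ the sum of the $r_k^*$, over the bins in $C_i$. Set

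$$Z(t)=\big((A_i-A_{i-1})_{|i|<L},\ (R_i)_{-L\le i<L}\big).$$

A volatility jump at $t$ shifts the coordinate $A_0-A_{-1}$. We regress this coordinate on all others, using earlier reference times. Let $\varrho=h\lceil n^{-1/8}/h\rceil$, $M=\lceil n^{1/16}\rceil$ and $\varpi=(2M+1)\varrho\asymp n^{-1/16}$. For $t\in h\mathbb Z\cap[\varpi,1-\varpi]$, put

$$\hat\Sigma=\frac1M\sum_{j=1}^MZ(t-2j\varrho)Z(t-2j\varrho)^\top .$$

Write coefficient vectors as $c=((c_i),(c_i'))$, matching the two blocks of $Z$. Let $\hat c$ minimize $c^\top\hat\Sigma c$ subject to $c_0=1$, and let $\hat s_{m,q}(t)^2$ be the minimum. Define

$$T_{m,q}(t)=\hat c^\top Z(t)\big/\hat s_{m,q}(t),$$

and set it to zero if $\hat s_{m,q}(t)=0$. We write $T(t)$ and $\hat s(t)$ for the values at the design with the smallest $\hat s_{m,q}(t)$.

The **local test** uses $\hat{\mathcal T}=\{kh\in[\varpi,1-\varpi]:|r_k|>a\}$. It rejects $\mathbb H(a)$ if $\sum_{t\in\hat{\mathcal T}}T(t)^2$ exceeds the $(1-\alpha)$-quantile of $\chi^2_{|\hat{\mathcal T}|}$.

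The **global test** rejects if, for some design and some $t\in m\mathbb Z\cap[\varpi,1-\varpi]$,

$$|T_{m,q}(t)|>\sqrt{2\log(L^4/m)}. \tag{2}$$

## 3 Asymptotic theory

### 3.1 Assumptions with discussion

All coefficient processes are adapted, and $\Lambda,\delta>0$ are constants.

**Assumption 1.** We have $|b|\le\Lambda$ and $J_t=\sum_{s\le t}\Delta X_s$. Each price jump occurs at an atom $(s,x)$ of a Poisson random measure with intensity $ds\otimes\lambda(dx)$ and satisfies $|\Delta X_s|\le\Upsilon(x)$, where $\int\Upsilon\,d\lambda<\infty$.

**Assumption 2.** We have $20\kappa\le H<1$. The function $F$ is $C^2$ with $F,F'>0$, and $F^{\pm1},(F')^{\pm1},|F''|$ are at most $\Lambda e^{|x|}$. The processes $|U|,|D|,|\theta|,\gamma^{\pm1}$ are at most $\Lambda$, and for $s<t$,

$$|U_t-U_s|\le\Lambda(t-s)^{H+\delta},\qquad|\theta_t-\theta_s|+|\gamma_t-\gamma_s|\le\Lambda\Big((t-s)^\delta+\sum_{s<u\le t}|\Delta D_u|\Big).$$

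The process $D$ is constant between finitely many $\mathcal F_0$-measurable times $\tau_1<\dots<\tau_P$ in $(0,1)$.

**Assumption 3.** The $\epsilon_i$ are i.i.d., independent of $\mathcal F_1$ and centered, with variance $\eta>0$ and finite moments of all orders.

By localization, the bounds need only hold locally. This includes the Heston, rough Heston and rough Bergomi models while the variance is positive, and the long-memory model of Comte and Renault (1998). The only prior information that the tests use is the lower bound $20\kappa$ on $H$, which can be arbitrarily small.

The times $\tau_l$ may be deterministic. They may also be the atoms of the Poisson measure with marks in a set of finite $\lambda$-measure, since adding these to $\mathcal F_0$ leaves $W,W'$ Brownian motions (Jacod and Protter, 2012, Chapter 2). The process $D$ need not jump at every $\tau_l$. To allow local alternatives, $U,D,\theta,\gamma,b$ may depend on $n$, provided that $\Lambda$, $\delta$ and the $\tau_l$ do not.

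The lower bounds concern the **reference model**:

$$F=\exp,\quad U\equiv v_0,\quad\theta\in\mathbb R\text{ and }\gamma>0\text{ constant},\quad X_0=b=J=0,\quad\epsilon_i\sim N(0,\eta).$$

Let $P_0$ be the law of the data for $D=0$, and $P_{\tau,\beta}$ the law for $D=\beta\mathbb 1_{[\tau,1]}$. The size $\beta$ may be deterministic or any measurable function of the volatility path up to time $\tau-\varpi$. Write $\varsigma_n=s_n/\sigma^2$. Adding an independent price-jump process only randomizes the data, so the lower bounds remain true in that case.

### 3.2 Asymptotic results

**Theorem 1.** *Under Assumptions 1–3, let $t_l$ be the last point of $h\mathbb Z$ strictly before $\tau_l$. Then $\hat s(t_l)/s_n(\tau_l)\to1$ in probability, and*

$$T(t_l)=(1+o_{\mathbb P}(1))\,\frac{\Delta\sigma^2_{\tau_l}}{s_n(\tau_l)}+G_{n,l}+o_{\mathbb P}(1),$$

*where $(G_{n,l})_{l\le P}$ converges $\mathcal F_1$-stably to independent standard normal variables that are independent of $\mathcal F_1$.*

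**Corollary 1.** *Suppose also that the $\tau_l$ include all atoms with $\Upsilon(x)>a$, and that almost surely no price jump has absolute size $a$. Let $N_1$ be the number of price jumps with $|\Delta X|>a$. Under $\mathbb H(a)$,*

$$\sum_{t\in\hat{\mathcal T}}T(t)^2\to\chi^2_{N_1}\quad\text{stably},$$

*so the local test has asymptotic level $\alpha$. If the ratios $\Delta\sigma^2_{\tau_l}/s_n(\tau_l)$ at these jumps converge in probability to $u_l$, the limit has noncentrality parameter $\sum u_l^2$. If one of them diverges, the power tends to one.*

The next result shows that this power is the best possible. Let $z_\alpha$ be the upper $\alpha$-quantile of a standard normal variable $G$.

**Theorem 2.** *In the reference model, fix $\tau\in(0,1)$ and $u\ne0$. Let $E_u$ denote expectation under $P_{\tau,\beta}$ with $\beta=u\,\varsigma_n(\tau-\varpi)$, so that $\Delta\sigma^2_\tau/s_n(\tau)\to u$ in probability. Every sequence of tests $\phi_n$ with $\limsup E_0\phi_n\le\alpha$ satisfies*

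$$\limsup E_u\phi_n\le\mathbb P(G+|u|>z_\alpha),\qquad\limsup\tfrac12(E_u\phi_n+E_{-u}\phi_n)\le\mathbb P(|G+u|>z_{\alpha/2}).$$

By Theorem 1, the one-sided and two-sided tests based on $T$ attain these bounds for all $u$ and all parameter values. We turn to jumps at unknown times.

**Theorem 3.** *Let $\varepsilon\in(0,1)$.*

*(a) Under Assumptions 1–3, the global test satisfies*

$$\mathbb P(\text{rejection},\ \sigma\text{ is continuous})\to0,\qquad\mathbb P\big(\text{no rejection},\ |\Delta\sigma^2_{\tau_l}|\ge(1+\varepsilon)d_n(\tau_l)\text{ for some }l\big)\to0 .$$

*(b) In the reference model, let $\tau$ be uniform on a nondegenerate compact subinterval of $(0,1)$ and independent of $(W,W',\epsilon)$. Let $\bar P$ be the resulting mixture of the laws $P_{\tau,\beta}$, for any admissible sizes $\beta=\beta_n(\tau)$. Then*

$$\|\bar P-P_0\|_{TV}\le\mathbb P\big(|\Delta\sigma^2_\tau|>(1-\varepsilon)d_n(\tau)\big)+o(1).$$

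**Remark 1.** By (1), knowing where to look is worth exactly the factor $\sqrt{(\log n)/(2H+1)}$ in the jump size. This quantifies what price jumps contribute to the detection of volatility jumps.

**Remark 2.** For $H=1/2$, we have $s_n^2=2\bar\gamma\,(8\sigma^3\sqrt\eta)^{1/2}n^{-1/4}$, and the optimal $g$ is a rescaling of $\operatorname{sign}(t)e^{-|t|}$. It is the analogue for jumps of the exponential kernel of Figueroa-López and Li (2020) and Figueroa-López and Wu (2024). Suppose the leverage correlation is $\rho$. A difference of two flat averages with the best window length has a variance that is larger by the factor $2/\sqrt{3(1-\rho^2)}$. For $\rho=-0.7$, this corresponds to almost seven times as many observations.

## 4 Conclusion

The quantity $s_n$ in (1) governs both the local and the global detection of volatility jumps, for every Hurst index. A least-squares filter attains it without a fitted volatility model.

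The results have limits. Bibinger and Winkelmann (2018) allow dependent noise, some price jumps of infinite variation and infinitely many volatility jumps, which we do not. Our tests are valid for non-Gaussian noise, but optimality is claimed only for Gaussian noise. The exponents in Section 2.2 are chosen for the proofs, and we have not studied finite-sample tuning.

## 5 Proofs

### 5.1 Preliminaries

Constants $C$ and small exponents $\iota>0$ may change from line to line. Put $\mathcal G_t=\mathcal F_t\vee\sigma(\epsilon_i:i<nt)$ and $\ell_n=n^{-1/(2p)}$, so that $\sqrt n\,\ell_n^p=1$.

Following Erdős et al. (2013), we write $\xi\prec\xi'$, or $\xi=O_\prec(\xi')$, if $\mathbb P(|\xi|>n^\varepsilon\xi')\le n^{-A}$ for all $\varepsilon,A>0$ and all large $n$, uniformly in suppressed parameters. Such bounds absorb powers of $L$ and survive unions over polynomially many indices.

We often use the following *martingale rule*. If a continuous martingale with values in a Euclidean space has total bracket $\prec\xi^2$, where $n^{-C}\le\xi\le n^C$, then its supremum is $\prec\xi$. To see this, stop the martingale at each dyadic level of its bracket and apply the Burkholder–Davis–Gundy inequality.

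By scaling,

$$\|K(\cdot+y)-K\|^2=C|y|^{2H}. \tag{3}$$

Hence $V$ has sub-Gaussian increments. By chaining, its supremum and its Hölder norms of order below $H$ have Gaussian tails. Therefore

$$\sup_t\big(\sigma_t^{\pm1}+F'(v_t)^{\pm1}+|F''(v_t)|\big)\prec1,\qquad\sup_{|t-s|\le y}|V_t-V_s|\prec y^H\quad(y\ge1/n). \tag{4}$$

We have $2j\le\sqrt n\,hx_j\le\pi j$, and $\sqrt n\,hx_j\sim\pi j$ for $j=o(N)$. Riemann sums give, uniformly in $\sigma\in[n^{-\iota},n^\iota]$ and in the design,

$$\sum_j(\sigma^2+\eta x_j^2)^{-2}\sim\frac{\sqrt n\,h}{4\sigma^3\sqrt\eta},\qquad\sum_jw_jx_j^2\prec1,\qquad\sum_jw_j^2(1+x_j^2)^2\prec\frac1{\sqrt n\,h}. \tag{5}$$

For compactly supported $g\in L^2$ with $\int g=0$, we have

$$\|K^*g\|^2=\frac1{2\pi}\int|\hat g(\omega)|^2|\omega|^{-p}\,d\omega. \tag{6}$$

This is the equality of the moving-average and spectral representations of fractional Brownian motion (Samorodnitsky and Taqqu, 1994, Section 7.2). In particular, $K^*$ is bounded on such functions with support in a fixed interval.

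The upper and lower bounds rest on two dual variational problems.

**Lemma 1.** *For $\gamma,\nu>0$, put $\ell=(\nu/\gamma)^{2/p}$ and $s^2=p\sin(\pi/p)\gamma^2\ell^{2H}$. Let $\varepsilon>0$.*

*(a) Every compactly supported $g\in L^2$ with $\int g=0$ and $\int_0^\infty g=1$ satisfies $\gamma^2\|K^*g\|^2+\nu^2\|g\|^2\ge s^2$. There is such a function $g_*$, not depending on $\gamma,\nu$, for which $g=g_*(\cdot/\ell)/\ell$ gives at most $(1+\varepsilon)s^2$.*

*(b) There are functions $\psi_*,k_*$ and a constant $C_*\le1+\varepsilon$, not depending on $\gamma,\nu$, with the following properties. The function $\psi_*$ has compact support, and $\mathbb 1_{[0,\infty)}-\psi_*$ is smooth. The function $k_*$ vanishes on a left half-line, and $|k_*(t)|\le C(1+|t|)^{-p/2}$. The rescaled functions $\psi=\psi_*(\cdot/\ell)$ and $k=\gamma^{-1}\ell^{-p/2}k_*(\cdot/\ell)$ satisfy*

$$\gamma K*k+\psi=\mathbb 1_{[0,\infty)},\qquad\|k\|^2+\|\psi\|^2/\nu^2=C_*/s^2 .$$

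*Proof.* By scaling, let $\gamma=\nu=1$. Put $\Pi(\omega)=|\omega|^{1-2H}+\omega^2$. Then

$$\frac1{2\pi}\int\frac{d\omega}{\Pi(\omega)}=\frac1\pi\int_0^\infty\frac{\omega^{2H-1}}{1+\omega^p}\,d\omega=\frac1{p\sin(\pi/p)}=\frac1{s^2}.$$

(a) Let $\mathsf g(t)=\int_t^\infty g$. By (6), the cost is $\frac1{2\pi}\int|\hat{\mathsf g}|^2\Pi$, and the constraint is $\frac1{2\pi}\int\hat{\mathsf g}=1$. The Cauchy–Schwarz inequality gives the bound, with equality for $\hat{\mathsf g}=s^2/\Pi$. Fourier transforms of $C_c^\infty$-functions are dense in $L^2(\Pi\,d\omega)$, and the constraint is continuous on this space. This yields $g_*$.

(b) Let $\varphi=\mathbb 1_{[0,\infty)}-\psi$ be smooth, with $\psi$ compactly supported. Put

$$k(t)=\frac1{\Gamma(3/2-H)}\int_{-\infty}^t(t-u)^{1/2-H}\varphi''(u)\,du .$$

Fractional integrals form a semigroup, so $K*k=\varphi$. The decay of $k$ follows from $\int\varphi''=0$. By (6) with $1-H$ in place of $H$,

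$$\|k\|^2+\|\psi\|^2=\frac1{2\pi}\int\big(|1-i\omega\hat\psi|^2|\omega|^{2H-1}+|\hat\psi|^2\big)\,d\omega .$$

The pointwise minimum of the integrand over $\hat\psi$ is $1/\Pi$. The minimizer differs from any admissible $\psi$ by an element of the Sobolev space of order $p/2$. In that space $C_c^\infty$ is dense and the cost is continuous. Hence the infimum over admissible $\psi$ is $1/s^2$. ∎

### 5.2 Approximation of the filter statistics

Fix a design and $t\in h\mathbb Z\cap[\varpi,1-\varpi]$. We work on the event $\Omega_t$ that $D$ has no jump in $(t-\varpi,t+\varrho]$, except possibly one at a time $\tau\in(t,t+m]$. If there is none, all terms involving $\tau$ are zero.

Freeze the coefficients at $t_0=t-\varpi$ by setting

$$\sigma_0=\sigma_{t_0},\qquad\theta_0=F'(v_{t_0})\theta_{t_0},\qquad\gamma_0=F'(v_{t_0})\gamma_{t_0}.$$

Let $\mathbb E_0$ denote expectation given $\mathcal G_{t_0}$, and let $\zeta_k^\circ$ be $\zeta_k$ computed from $\sigma_0W_{i/n}+\epsilon_i$. For $t'\in\{t-2j\varrho:0\le j\le M\}$, define $Z^\circ(t')$ like $Z(t')$, but from

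$$A_i^\circ=\frac1m\int_{C_i}\int_{t'-\varrho}^uK(u-s)(\theta_0\,dW_s+\gamma_0\,dW_s')\,du+\frac hm\sum_{k}(\zeta_k^\circ-\mathbb E_0\zeta_k^\circ),\qquad R_i^\circ=\sigma_0\int_{C_i}dW .$$

Here the sum runs over the bins in $C_i$.

Let $\mathbf N$ be diagonal, with entries $m^H+(m\sqrt n)^{-1/2}$ in the first block and $\sqrt m$ in the second. Put $y=(\tau-t)/m$. Let $z$ be the vector with entries $1-y$ and $y$ at the coordinates $A_0-A_{-1}$ and $A_1-A_0$, and zero elsewhere.

**Proposition 1.** *For $t'\ne t$, we have $|\mathbf N^{-1}(Z(t')-Z^\circ(t'))|\prec n^{-\iota}$. Moreover,*

$$\big|\mathbf N^{-1}\big(Z(t)-Z^\circ(t)-\Delta\sigma_\tau^2\,z\big)\big|\prec n^{-\iota}+n^{\kappa/2}|\Delta D_\tau| .$$

*Proof.* The dimension is $O(L)$, so we may argue coordinatewise. Put $\xi=\varpi^H+|\Delta D_\tau|$ if $t'=t$, and $\xi=\varpi^H$ otherwise. By (4), $|\sigma_s-\sigma_0|\prec\xi$ on the cells around $t'$. Note that $n^{\kappa/2}\varpi^H\prec n^{-\iota}$.

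Let $Y^c$ denote the data with $J$ removed. Summation by parts gives

$$S_{jk}(Y^c)=\int\varphi_{jk}\,\sigma\,dW+E_{jk}+O(\sqrt h),\qquad E_{jk}=-x_j\sqrt{\frac2N}\sum_{i=0}^{N-1}\cos\Big(\frac{j\pi(i+1/2)}N\Big)\epsilon_{kN+i}. \tag{7}$$

Here $\varphi_{jk}$ is the step function formed by the weights of $S_{jk}$. It is supported on bin $k$ and bounded by $\sqrt{2/h}$. Both the $\varphi_{jk}$ and the cosine vectors are orthonormal in $j$.

*Step 1: price jumps.* By (5) and (7), $\zeta_k(Y^c)\prec1$ and $r_k(Y^c)\prec\sqrt h$. So clipping affects $Y^c$ only with probability $O(n^{-A})$.

Let $\mathcal V_k$ be the total variation of $J$ on the bins $k$ and $k+1$. Since $\sqrt{\zeta_k}$ is a seminorm in the data and $\sqrt{\zeta_k(J)}\le\sqrt{2/h}\,\mathcal V_k$, we get

$$|\zeta_k^*-\zeta_k(Y^c)|+h^{-1/2}|r_k^*-r_k(Y^c)|\prec n^\kappa\big(1\wedge h^{-1/2}\mathcal V_k\big).$$

The sum of $1\wedge h^{-1/2}\Upsilon(x)$ over the atoms in an interval of length $2m$ has mean $O(m/\sqrt h)$ and summands at most one. By the exponential formula for Poisson measures, it is $\prec1+m/\sqrt h$.

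Passing to $Y^c$ therefore changes $A_i$ by $O_\prec(n^\kappa(h/m+\sqrt h))$, and $R_i$ by $O_\prec(n^\kappa(\sqrt h+m))$. For $n^{-1/2+6\kappa}\le m\le n^{-1/6}$, these errors are $\prec n^{-\iota}(m\sqrt n)^{-1/2}$ and $\prec n^{-\iota}\sqrt m$, respectively.

*Step 2: returns.* The sum of the $r_k(Y^c)$ over a cell telescopes. Each $\bar Y_k^c$ is within $O_\prec(n^{-1/4})$ of $(X-J)_{kh}$. So the sum differs from $R_i^\circ$ by $O_\prec(n^{-1/4}+m+\sqrt m\,\xi)$, which is $\prec\sqrt m\,(n^{-\iota}+\xi)$.

*Step 3: spectral statistics.* Condition on the noise. Let $M_{jk}(s)=E_{jk}+\int_0^s\varphi_{jk}\sigma\,dW$, and define $M_{jk}^\circ$ in the same way with $\sigma_0$. Itô's formula gives

$$\zeta_k(Y^c)-\zeta_k^\circ=\int\pi_k(\sigma^2-\sigma_0^2)\,ds+2\int\sum_jw_j\varphi_{jk}\big(M_{jk}\sigma-M_{jk}^\circ\sigma_0\big)\,dW+O_\prec(\sqrt h),$$

where $\pi_k=\sum_jw_j\varphi_{jk}^2$ is a probability density on bin $k$.

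We have $M_{jk}-M^\circ_{jk}\prec\xi$ and $M^\circ_{jk}\prec1+x_j$. So the stochastic integrand is $\prec\xi/\sqrt h$. By the martingale rule, the cell average of the stochastic integrals is

$$\prec\xi\sqrt{h/m}\prec n^{\kappa/2}\xi\,(m\sqrt n)^{-1/2}.$$

Replacing $\pi_k$ by the uniform density costs $O_\prec(h^H)\prec n^{-\iota}m^H$. The bin containing $\tau$ adds $O_\prec(|\Delta D_\tau|h/m)$ to the cell average, and $h/m\le(m\sqrt n)^{-1/2}$.

Up to admissible errors, $A_i$ is thus the sum of three terms: the mean of $\sigma^2$ over $C_i$, the second term of $A_i^\circ$, and the constant $\mathbb E_0\zeta_k^\circ-\sigma_0^2$. The constant cancels in differences.

*Step 4: movement of the volatility.* For $s\in C_i$ and $s'\in C_{i-1}$, Taylor's formula and (4) give

$$\sigma_s^2-\sigma_{s'}^2=F'(v_{t_0})(V_s-V_{s'})+\Delta\sigma_\tau^2\big(\mathbb 1_{\{s\ge\tau\}}-\mathbb 1_{\{s'\ge\tau\}}\big)+O_\prec(m^H\xi+m^{H+\delta}).$$

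Average over $s$ and $s'$. The jump term yields $\Delta\sigma^2_\tau z$ if $t'=t$, and zero otherwise. The first term yields a stochastic integral. Its part over times before $t'-\varrho$ has bracket $\prec m^2\varrho^{2H-2}\prec n^{-\iota}m^{2H}$. In the remaining part, freezing $\theta$ and $\gamma$ costs $O_\prec(m^H(\varpi^\delta+\xi))$ by (3). ∎

To a coefficient vector $c$ we attach the step functions

$$g=\frac1m\sum_i(c_i-c_{i+1})\mathbb 1_{C_i},\qquad f=\sum_ic_i'\,\mathbb 1_{C_i},\qquad\text{with }c_{-L}=c_L=0 .$$

Then $\int g=0$ and $\int_t^\infty g=c_0$. Every pair of step functions on the cells with $\int g=0$ arises in this way. Writing $g_k$ for the value of $g$ on bin $k$,

$$c^\top Z^\circ(t)=\int_{t-\varrho}^{t+\varrho}\big[(\theta_0K^*g+\sigma_0f)\,dW+\gamma_0K^*g\,dW'\big]+h\sum_kg_k(\zeta_k^\circ-\mathbb E_0\zeta_k^\circ). \tag{8}$$

Given $\mathcal G_{t_0}$, the vectors $Z^\circ(t')$ are centered and i.i.d., because they use disjoint time intervals. The two terms in (8) are uncorrelated, since odd Gaussian moments vanish and the noise is centered and independent of $W,W'$. Hence the common covariance matrix $\Sigma$ satisfies

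$$c^\top\Sigma c=\int_{t-\varrho}^\infty\big[\gamma_0^2(K^*g)^2+(\theta_0K^*g+\sigma_0f)^2\big]\,ds+\nu_q^2\|g\|^2,\qquad\nu_q^2=h\operatorname{Var}_0(\zeta_k^\circ). \tag{9}$$

The statistic $\zeta^\circ_k$ is a quadratic form in independent centered variables. Its variance is the Gaussian value plus a fourth-cumulant term. By (5) and (7), each diagonal noise coefficient is $\prec1/N$, so

$$\nu_q^2=2h\sum_jw_j^2(\sigma_0^2+\eta x_j^2)^2+O_\prec(1/n). \tag{10}$$

Put $\nu_0^2=8\sigma_0^3\sqrt{\eta/n}$. By the Cauchy–Schwarz inequality and (5),

$$(1-o(1))\nu_0^2\le\nu_q^2\prec n^{-1/2},\qquad\text{and}\qquad\nu_q\sim\nu_0\ \text{ if }\ q\sim\sigma_0^2/\eta . \tag{11}$$

Whittle's (1960) inequality bounds each $L^r$-norm of a centered quadratic form by a constant times the Hilbert–Schmidt norm of its matrix. So each conditional $L^r$-norm of $\zeta_k^\circ-\mathbb E_0\zeta_k^\circ$ is $\prec(\sqrt n\,h)^{-1/2}$.

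**Proposition 2.** *Uniformly in $c$, we have $|\mathbf Nc|^2\prec c^\top\Sigma c\prec|\mathbf Nc|^2$ and $c^\top\hat\Sigma c=(1+O_\prec(n^{-\iota}))\,c^\top\Sigma c$. With $G=\hat c^\top Z^\circ(t)/(\hat c^\top\Sigma\hat c)^{1/2}$,*

$$T_{m,q}(t)=G+\hat c^\top z\,\frac{\Delta\sigma_\tau^2}{\hat s_{m,q}(t)}+O_\prec\big(n^{-\iota}+n^{\kappa/2}|\Delta D_\tau|\big). \tag{12}$$

*Given $\mathcal G_{t-\varrho}$, the variable $G$ has variance one and is a sum of independent centered terms, one for each bin. Each conditional $L^r$-norm of these terms is $\prec n^{-\iota}$. For every $A$ and $0\le x\le L$,*

$$\mathbb P(|G|>x)\le3e^{-x^2/2}+O(n^{-A}). \tag{13}$$

*Proof.* Let $|c|_1$ be the Euclidean norm of the first block of $c$. Direct integration gives $\sup|K^*g|\prec|c|_1m^{H-1/2}$. Since $\int g=0$, we also have $|K^*g(s)|\prec|c|_1\,m\,(t-s)^{H-3/2}$ for $s<t-2Lm$. Consequently,

$$\|K^*g\|^2\prec|c|_1^2m^{2H},\qquad\int_{-\infty}^{t-\varrho}(K^*g)^2\prec n^{-\iota}|c|_1^2m^{2H}. \tag{14}$$

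With (9) and (11), this gives the upper bound on $c^\top\Sigma c$.

A step function of mesh $m$ has at least the fraction $4/\pi^2$ of its energy in the frequencies $|\omega|\le\pi/m$. So (6) gives $\|K^*g\|^2\ge m^p\|g\|^2/C$. Moreover, $\|g\|^2\ge|c|_1^2/(4L^2m)$. By (9), (11) and (14),

$$|c|_1^2\big(m^{2H}+(m\sqrt n)^{-1}\big)\prec c^\top\Sigma c .$$

Writing $\sigma_0f=(\theta_0K^*g+\sigma_0f)-\theta_0K^*g$ shows that also $\|f\|^2\prec c^\top\Sigma c$. This proves the lower bound.

All conditional moments of the coordinates of $\mathbf N^{-1}Z^\circ(t')$ are $\prec1$, by (8) and the Marcinkiewicz–Zygmund inequality. So their sample covariance matrix differs from $\mathbf N^{-1}\Sigma\mathbf N^{-1}$ by $O_\prec(M^{-1/2})$. Proposition 1 gives the claim on $\hat\Sigma$. It also gives (12), because $|\mathbf N\hat c|\prec\hat s_{m,q}(t)$ and $G\prec1$.

The vector $\hat c$ is $\mathcal G_{t-\varrho}$-measurable. Split (8) into bins. By the bounds on $\sup|K^*g|$ and on $\zeta_k^\circ-\mathbb E_0\zeta_k^\circ$, each conditional $L^r$-norm of a bin term is $\prec\sqrt{h/m}\,|\mathbf N\hat c|$. After normalization, this is $\prec n^{-2\kappa}$. Truncating the terms at $n^{-\kappa}$ and applying Bernstein's inequality yields (13). ∎

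### 5.3 Asymptotic theory for the tests

Let $\tau$ be one of the $\tau_l$. For each design, let $t\in h\mathbb Z\cap[\tau-m,\tau)$ be $\mathcal F_0$-measurable. Then $\Omega_t$ holds for all designs with probability tending to one.

Let $m^*$ be the largest admissible width below $\ell_n/\sqrt L$. Since $H\ge20\kappa$ and $p<3$, we have $m^*\asymp\ell_n/\sqrt L$. Let $q^*$ be the admissible value closest to $\sigma_0^2/\eta$.

**Lemma 2.** *Uniformly over the designs,*

$$\hat s_{m,q}(t)\ge(1-o_{\mathbb P}(1))\,s_n(\tau),\qquad|\hat c^\top z-1|\le O_{\mathbb P}(1)\,y\sqrt{\frac m{\ell_n}}\,\frac{\hat s_{m,q}(t)}{s_n(\tau)} .$$

*Moreover, $\hat s_{m^*,q^*}(t)\le(1+o_{\mathbb P}(1))\,s_n(\tau)$.*

*Proof.* Apply Lemma 1 with $(\gamma_0,\nu_0)$. Its value $s$ satisfies $s/s_n(\tau)\to1$ in probability, and $(\ell/\ell_n)^{\pm1}$ is bounded in probability. The first bound follows from (9), (11), (14), Proposition 2 and Lemma 1(a).

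Let $g$ belong to $\hat c$. Then

$$|\hat c^\top z-1|=y|\hat c_0-\hat c_1|\le y\sqrt m\,\|g\|\le(1+o_{\mathbb P}(1))\,y\sqrt m\,\hat s_{m,q}(t)/\nu_0 .$$

Since $s_n(\tau)/\nu_0=O_{\mathbb P}(\ell_n^{-1/2})$, the second bound follows.

For the last claim, let $g$ be the $L^2$-projection of $g_*((\cdot-t)/\ell)/\ell$ onto the step functions on the cells. With probability tending to one the cells cover the support, so both constraints are preserved. Let $f$ be the projection of $-(\theta_0/\sigma_0)K^*g$.

In units of $\ell$, the mesh tends to zero and the cells exhaust the line. By the boundedness noted after (6), the projections converge. So the leverage term in (9) is $o_{\mathbb P}(s^2)$. By (11), the other two terms sum to at most $(1+\varepsilon+o_{\mathbb P}(1))s^2$, and $\varepsilon$ is arbitrary. ∎

**Proof of Theorem 1.** Take $\tau=\tau_l$ and $t=t_l$. Lemma 2 gives $\hat s(t)/s_n(\tau)\to1$. Since $y\le h/m$, it also gives $\hat c^\top z-1=O_{\mathbb P}(h/\sqrt{m\ell_n})\to0$ at the selected design. Further, $|\Delta D_\tau|\prec|\Delta\sigma^2_\tau|$ and $n^{\kappa/2}s_n(\tau)\prec n^{-\iota}$. So (12) is the asserted expansion, with $G_{n,l}=G$.

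The selected design is $\mathcal G_{t-\varrho}$-measurable, so Proposition 2 applies to it. Write $G=G^-+G^++o_{\mathbb P}(1)$, where $G^-$ collects the bins before $t$ and $G^+$ those after $t+h$. Their conditional variances $\mathsf v^\pm$ are $\mathcal G_{t-\varrho}$-measurable, and $\mathsf v^-+\mathsf v^+\to1$. Both sums satisfy Lindeberg's condition.

Let $\Xi$ be bounded and $\mathcal F_1$-measurable, with càdlàg martingale $\Xi_s=\mathbb E[\Xi\mid\mathcal G_s]=\mathbb E[\Xi\mid\mathcal F_s]$. In $L^1$, both $\Xi_{t+\varrho}$ and $\Xi_{t+h}$ tend to $\Xi_\tau$, while both $\Xi_t$ and $\Xi_{t-\varrho}$ tend to $\Xi_{\tau-}$. Up to $o(1)$, successive conditioning therefore gives

$$\mathbb E[\Xi e^{ixG}]=\mathbb E[\Xi_{t+h}e^{ixG^-}e^{ixG^+}]=\mathbb E[\Xi_te^{ixG^-}e^{-x^2\mathsf v^+/2}]=\mathbb E[\Xi_{t-\varrho}]\,e^{-x^2/2}=\mathbb E[\Xi]\,e^{-x^2/2}.$$

The same computation holds with an extra bounded $\mathcal G_{t-\varrho}$-measurable factor. Backward induction over $l$ gives the joint stable convergence. ∎

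**Proof of Corollary 1.** Fix $\varepsilon\in(0,a)$. The blocks used for the means $\bar Y_k$ have total length $O(n^{-\kappa})$. With probability tending to one, the finitely many atoms with $\Upsilon(x)>\varepsilon$ avoid these blocks and lie in distinct bins. Uniformly in $k$, the return $r_k$ then equals the jump at such an atom in bin $k$, if there is one, up to an error of at most

$$o_{\mathbb P}(1)+\sum_{\text{atoms}}\Upsilon(x)\mathbb 1_{\{\Upsilon(x)\le\varepsilon\}} .$$

Let $\varepsilon\to0$. With probability tending to one, $\hat{\mathcal T}=\{t_l:|\Delta X_{\tau_l}|>a\}$. Now apply Theorem 1. ∎

**Proof of Theorem 3(a).** On the event that $\sigma$ is continuous, (12) and (13) bound the probability of (2) by $Cm/L^4+O(n^{-A})$. Each of the $O(L^3)$ designs uses at most $1/m$ time points. So the probability of a false rejection is $O(1/L)$.

For the power, take the design $(m^*,q^*)$ and the last point $t\in m^*\mathbb Z$ before $\tau=\tau_l$. Lemma 2 gives $\hat s_{m^*,q^*}(t)/s_n(\tau)\to1$ and $\hat c^\top z\to1$. As in the proof of Theorem 1,

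$$T_{m^*,q^*}(t)=(1+o_{\mathbb P}(1))\,\Delta\sigma_\tau^2/s_n(\tau)+O_{\mathbb P}(1).$$

The squared critical value is $2\log(L^4/m^*)\sim(\log n)/p$, which proves the claim. ∎

### 5.4 Lower bounds

We now work in the reference model. The processes $B=\theta W+\gamma W'$ and $B^\perp=\gamma W-\theta W'$ are independent, and $W,W'$ are linear combinations of them. For a path $x$, put $v_t(x)=v_0+\int_0^tK(t-s)\,dx_s$. The null log-variance is $v(B)$, and $Y^0$ denotes the null data.

**Lemma 3.** *Let $Y,\tilde Y$ be jointly Gaussian given a $\sigma$-field $\mathcal B$. Suppose that $\operatorname{Cov}(Y\mid\mathcal B)\ge\Sigma'$ for a positive definite $\mathcal B$-measurable matrix $\Sigma'$. If $|\Sigma'^{-1/2}(Y-\tilde Y)|\to0$ in probability, then the total variation distance between the laws of $Y$ and $\tilde Y$ tends to zero.*

*Proof.* Let $e^2$ be the conditional second moment of this norm. By Gaussianity, its conditional fourth moment is at most $3e^4$. The Paley–Zygmund inequality therefore gives $e\to0$ in probability.

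Condition on $\mathcal B$ and standardize $Y$. The means then differ by at most $e$. By Bessel's inequality, the covariance matrices differ by at most $2e+e^2$ in Hilbert–Schmidt norm. For small $e$, the conditional Kullback–Leibler divergence is thus $O(e^2)$. Conclude with Pinsker's inequality. ∎

Let $\Sigma_0$ be the covariance matrix of $(W_{i/n})_{0\le i\le n}$ plus the identity. Then

$$|y|_*^2:=y^\top\Sigma_0^{-1}y=\min_{f(0)=0}\Big\{\int_0^1(f')^2+\sum_i\big(y_i-f(i/n)\big)^2\Big\}.$$

We apply this norm to paths by sampling them. A ramp of length $n^{-1/2}$ shows that $|\mathbb 1_{[s,1]}|_*^2\le3\sqrt n$. So the vector-valued martingale $\Sigma_0^{-1/2}\int\mathsf d\,dW$ has total bracket at most $3\sqrt n\int\mathsf d^2$. For adapted $\mathsf d$ and for $f(0)=0$, we obtain

$$\sqrt n\int\mathsf d^2\prec n^{-\iota}\ \Longrightarrow\ \Big|\int_0^\cdot\mathsf d\,dW\Big|_*^2\prec n^{-\iota},\qquad\qquad|f|_*^2\le\int(f')^2. \tag{15}$$

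Put $\kappa_1=H/(4p)$ and fix any $\kappa_2\in(0,H\kappa_1]$. From now on, $m\in n^{-1}\mathbb N$ and $w\in m\mathbb N$ satisfy $m\sim\ell_nn^{-\kappa_1}$ and $w\sim\ell_nn^{\kappa_2}$. Then $w=o(\varpi)$, and

$$\sqrt n\,wm^{2H}+\frac m{\ell_n}+\frac{\ell_n}w+\frac1{m\sqrt n}=O(n^{-\iota}). \tag{16}$$

Let $\tau^\pm=\lfloor n\tau\rfloor/n\pm w$. We call $(\tau^-,\tau^+]$ the *window*.

**Proposition 3.** *Let $\varepsilon>0$ and let $C_*\le1+\varepsilon$ be as in Lemma 1. Let $\beta=u\,\varsigma_n(\tau-\varpi)$ be an admissible size with $|u|\le C\sqrt{\log n}$. There is a $\mathcal G_{\tau^+}$-measurable variable $\mathcal L\ge0$ with the following properties, uniformly in $\beta$ and for $\tau$ in compact subsets of $(0,1)$.*

*(i) $\mathbb E[\mathcal L\mid\mathcal G_{\tau^-}]=1$. For fixed $r\in(0,1]$,*

$$\mathbb E[\mathcal L^{1+r}\mid\mathcal G_{\tau^-}]\le\exp\big(\tfrac12r(1+r)(C_*+o(1))u^2\big).$$

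*(ii) The total variation distance between $P_{\tau,\beta}$ and the law of $Y^0$ under $\mathbb Q=\mathcal L\cdot\mathbb P$ tends to zero.*

*(iii) For constant $u$, we have $\log\mathcal L=u\sqrt{C_*}\,G_n-C_*u^2/2+o_{\mathbb P}(1)$ under $\mathbb P$. Here $G_n$ converges in law to $N(0,1)$ and does not depend on $u$.*

*Proof. Step 1: splitting the jump.* Put $\sigma_*=\sigma_{\tau-\varpi}$. On the event $\sigma_*\notin[1/L,L]$, replace $\beta$ by zero. This changes $P_{\tau,\beta}$ by $o(1)$, and afterwards $|\beta|\le CL^2\ell_n^H$.

Apply Lemma 1(b) with $\gamma$ and $\nu^2=8\sqrt{\eta/n}/\sigma_*$, so that $s=\varsigma_n(\tau-\varpi)$. Translate the two functions to $\tau$ and multiply them by $\beta$. This gives $k$ and $\psi$, determined by $B$ up to time $\tau-\varpi$, with

$$\gamma K*k+\psi=\beta\mathbb 1_{[\tau,\infty)},\qquad\|k\|^2+\|\psi\|^2/\nu^2=C_*u^2. \tag{17}$$

Both functions vanish before the window, and $\psi$ also vanishes after it. The decay of $k_*$ gives $\int_{\tau^+}^\infty k^2\prec(\ell_n/w)^{2H}$.

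Divide the window into cells $(t_j,t_{j+1}]$ of length $m$. Let $k_j,\psi_j$ be the cell averages of $k,\psi$, and let $\Delta_j$ denote increments over cell $j$.

*Step 2: coarse models.* For a path $x$, let $\tilde x$ be linear on each cell and equal to $x$ at the cell endpoints and outside the window. Put $[t]=t_j$ for $t\in(t_j,t_{j+1}]$, and $[t]=t$ outside the window. Define

$$\tilde v_t(x)=v_{[t]}(\tilde x).$$

This functional is non-anticipative and constant on the cells. It depends on the increments of $x$ in the window only through the $\Delta_jx$.

We have $v_t(x)-\tilde v_t(x)=\int e(t,s)\,dx_s$ with a deterministic kernel $e$. It arises from moving $t$ by at most $m$ within the window, and from averaging $K(t-s)$ over $s$ in each cell. Use Jensen's inequality and (3), integrating first in $s$ when $t$ is in the window and first in $t$ when it is not. This yields

$$\iint e(t,s)^2\,ds\,dt\le Cwm^{2H}. \tag{18}$$

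Let $\tilde\sigma_j(x)$ be the value of $\exp(\tilde v(x)/2)$ on cell $j$. Put $\tilde\psi_j(x)=\psi_j$ if $|\tilde\sigma_j(x)/\sigma_*-1|\le1/L$, and $\tilde\psi_j(x)=0$ otherwise. Let

$$B^1=B+\gamma\int_0^\cdot k\,\mathbb 1_{(\tau^-,\tau^+]}\,ds .$$

For $x=B$ and $x=B^1$, we have $\tilde\sigma_j(x)/\sigma_*-1\prec\varpi^H$. So $\tilde\psi_j(x)=\psi_j$ for all $j$ with probability $1-O(n^{-A})$.

On each cell, split $W$ into its linear interpolation and a Brownian bridge. We define two data vectors.

- $\tilde Y^0$ is generated with the volatility $\exp(\tilde v(B)/2)$.
- $\tilde Y^1$ is generated with the volatility $\exp(\tilde v(B^1)/2)$, and the bridge on cell $j$ is multiplied by $\exp(\tilde\psi_j(B^1)/2)$.

*Step 3: the change of measure.* Write $\tilde\sigma_j,\tilde\psi_j$ for the values at $x=B$. At the $nm-1$ interior sampling times of cell $j$, consider the vector formed by $\tilde\sigma_j$ times the bridge plus the noise. The discrete sine transform diagonalizes the covariance of the bridge.

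Given $\mathcal G_{t_j}$, the sine coefficients of this vector are therefore independent and normal, with mean zero and variances $\tilde\sigma_j^2/x_i^2+\eta$. Here $x_i=2\sqrt n\sin(i\pi/(2nm))$ for $1\le i<nm$. They are independent of $(\Delta_jW,\Delta_jW')$. Let $\chi_{ij}$ be the standardized coefficients, and put

$$\rho_{ij}=\frac{(e^{\tilde\psi_j}-1)\,\tilde\sigma_j^2}{\tilde\sigma_j^2+\eta x_i^2},\qquad\mathcal L=\prod_j\Big[e^{k_j\Delta_jW'-mk_j^2/2}\prod_i\frac1{\sqrt{1+\rho_{ij}}}\exp\Big(\frac{\rho_{ij}\chi_{ij}^2}{2(1+\rho_{ij})}\Big)\Big].$$

The $j$th factor has conditional mean one. It shifts $\Delta_jW'$ by $mk_j$, so that $\Delta_jB$ acquires the law of $\Delta_jB^1$. It changes the variances of the sine coefficients to $\tilde\sigma_j^2e^{\tilde\psi_j}/x_i^2+\eta$. It leaves the law of $\Delta_jW$ unchanged.

In the coarse models, the window enters the data only through these increments, these coefficients and the noise at the cell endpoints. Induction over the cells therefore gives the exact identity

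$$\text{law of }\tilde Y^0\text{ under }\mathbb Q\ =\ \text{law of }\tilde Y^1\text{ under }\mathbb P. \tag{19}$$

We have $\max|\rho_{ij}|=O(n^{-\iota})$. By (5) with $m$ in place of $h$, uniformly in $j$,

$$\tfrac12\sum_i\rho_{ij}^2=(1+o(1))\,m\tilde\psi_j^2/\nu^2. \tag{20}$$

The conditional $(1+r)$th moment of the $j$th factor is

$$e^{r(1+r)mk_j^2/2}\prod_i(1+\rho_{ij})^{-r/2}(1-r\rho_{ij})^{-1/2}\le\exp\Big(\tfrac12r(1+r)(1+o(1))\,m\big(k_j^2+\psi_j^2/\nu^2\big)\Big).$$

The right side is $\mathcal G_{\tau^-}$-measurable. Successive conditioning, Jensen's inequality and (17) give (i).

For constant $u$, Taylor's formula gives

$$\log\mathcal L=\sum_jk_j\Delta_jW'+\frac12\sum_{i,j}\rho_{ij}(\chi_{ij}^2-1)-\frac12\Big(m\sum_jk_j^2+\frac12\sum_{i,j}\rho_{ij}^2\Big)+o_{\mathbb P}(1).$$

The term in large parentheses is the conditional variance of the two martingale sums. It tends to $C_*u^2$ by (16), (17) and (20). The coefficients $\sqrt m\,k_j$ and $\rho_{ij}$ are uniformly small, and they are linear in $u$ up to factors $1+o(1)$. The martingale central limit theorem gives (iii).

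*Step 4: removing the coarsening under the alternative.* Let $Y^1$ be generated with the log-variance $v(B^1)+\psi$. By (17), the true alternative arises from $Y^1$ by giving $W'$ the drift $k\mathbb 1_{(\tau^+,1]}$. The $L^2$-norm of this drift tends to zero. By the Cameron–Martin formula, the law of $Y^1$ is within $o(1)$ of $P_{\tau,\beta}$.

By (18) and $\|k\|\prec1$,

$$\int\big(v(B^1)-\tilde v(B^1)\big)^2\prec wm^{2H}.$$

Replacing $\psi$ by its cell averages has squared $L^2$-error $\prec\beta^2m$. After multiplication by $\sqrt n$, both errors are $\prec n^{-\iota}$ by (16). All log-variances involved have bounded exponential moments, so the same bound holds for the corresponding volatilities.

In $\tilde Y^1$, only the bridges are rescaled. This adds to the difference $Y^1-\tilde Y^1$ a piecewise linear path $f$ with

$$\int(f')^2\prec\sum_j\psi_j^2\prec\frac{\ell_n}m\,\ell_n^{2H}=\frac1{m\sqrt n}.$$

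By (15), $|Y^1-\tilde Y^1|_*^2\prec n^{-\iota}$.

All volatilities here are functions of $B$. Given $B$, the pair $(Y^1,\tilde Y^1)$ is thus affine in $(B^\perp,\epsilon)$ and jointly Gaussian. Since $\gamma>0$, (4) gives $\operatorname{Cov}(Y^1\mid B)\ge\lambda_n\Sigma_0$, with a $B$-measurable $\lambda_n$ such that $1/\lambda_n\prec1$. By Lemma 3, the laws of $Y^1$ and $\tilde Y^1$ are within $o(1)$.

*Step 5: removing the coarsening under $\mathbb Q$.* In the same way, $|Y^0-\tilde Y^0|_*^2\prec n^{-\iota}$ and $\operatorname{Cov}(Y^0\mid B)\ge\lambda_n\Sigma_0$ under $\mathbb P$. By (i), $\mathbb E\mathcal L^2\le n^C$. So by the Cauchy–Schwarz inequality, every $\prec$-bound under $\mathbb P$ also holds under $\mathbb Q$.

Given $B$, the variable $\log\mathcal L$ is a quadratic polynomial in finitely many linear functionals of $(B^\perp,\epsilon)$. For fixed values of the $\tilde\sigma_j$, the $\chi_{ij}$ are orthonormal functionals of $(B,B^\perp,\epsilon)$. Hence the quadratic part has operator norm $O(\max|\rho_{ij}|)=o(1)$.

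Under $\mathbb Q$ and given $B$, the pair $(B^\perp,\epsilon)$ is therefore still Gaussian, with covariance at least half of that under $\mathbb P$. Lemma 3 applies under $\mathbb Q$ and shows that the laws of $Y^0$ and $\tilde Y^0$ are within $o(1)$. Together with (19) and Step 4, this proves (ii). ∎

**Proof of Theorem 2.** Let $\mathcal L_u$ be the variable from Proposition 3. By (ii), for every $\lambda>0$,

$$E_u\phi_n=\mathbb E[\phi_n(Y^0)\mathcal L_u]+o(1)\le\lambda\alpha+\mathbb E(\mathcal L_u-\lambda)^++o(1).$$

By (i), $\mathcal L_u$ is uniformly integrable. By (iii), it converges in law to the likelihood ratio of $N(u\sqrt{C_*},1)$ with respect to $N(0,1)$. Choose $\lambda$ as the Neyman–Pearson threshold of this limit problem. The right side then tends to $\mathbb P(G+|u|\sqrt{C_*}>z_\alpha)$.

The same argument with $(\mathcal L_u+\mathcal L_{-u})/2$ gives the bound $\mathbb P(|G+u\sqrt{C_*}|>z_{\alpha/2})$. Since $C_*\le1+\varepsilon$ and $\varepsilon$ is arbitrary, both claims follow. ∎

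**Proof of Theorem 3(b).** Write $\beta=u\,\varsigma_n(\tau-\varpi)$, and replace $\beta$ by zero when $|u|>(1-\varepsilon/2)\sqrt{(\log n)/p}$. We have $|\Delta\sigma_\tau^2|=\sigma_{\tau-}^2|e^\beta-1|$ and $\varsigma_n(\tau-\varpi)/\varsigma_n(\tau-)\to1$ in probability. So the replacement changes $\bar P$ by at most

$$\mathbb P\big(|\Delta\sigma_\tau^2|>(1-\varepsilon)d_n(\tau)\big)+o(1).$$

It remains to show that the modified mixture is within $o(1)$ of $P_0$. We average over separated alternatives, as in Ingster and Suslina (2003).

Up to mass $O(w)$, the law of $\tau$ is a mixture of uniform laws on lattices with spacing $3w$ and $I\asymp n^{1/(2p)-\kappa_2}$ points. By convexity, it suffices to treat one such lattice, with bounds uniform in its offset.

The windows around its points are disjoint. So by (i), the corresponding variables $\mathcal L_1-1,\dots,\mathcal L_I-1$ are martingale differences. Burkholder's inequality with exponent $1+r\le2$ gives

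$$\mathbb E\Big|\frac1I\sum_{i=1}^I\mathcal L_i-1\Big|^{1+r}\le CI^{-r}\max_i\mathbb E\mathcal L_i^{1+r}\le C\,n^{-r\left(\frac1{2p}-\kappa_2-\frac{(1+r)C_*(1-\varepsilon/2)^2}{2p}\right)+o(1)} .$$

Choose $r$, $\kappa_2$ and the tolerance in Lemma 1 so small that the exponent is negative. Then $I^{-1}\sum_i\mathcal L_i\to1$ in $L^1(\mathbb P)$. By (ii), the lattice mixture of the laws $P_{\tau,\beta}$ is within $o(1)$ of the law of $Y^0$ under $(I^{-1}\sum_i\mathcal L_i)\cdot\mathbb P$. It is therefore within $o(1)$ of $P_0$. ∎
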